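# Tight fibered knots with prescribed Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluing together the two components of a braided transverse unlink produces enough open books to determine the Alexander polynomials of strongly quasipositive fibered knots, and to show that in genus at least two no contact monoid is finitely normally generated.

## §1. Introduction

A fibered knot in $S^3$ is *tight* if its open book supports the standard contact structure. Equivalently, it is strongly quasipositive [15]. Alexander polynomials are normalized by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$.

**Theorem A.** *A normalized polynomial $\Delta\in\mathbb Z[t^{\pm1}]$ is the Alexander polynomial of a tight fibered knot if and only if its leading coefficient is $+1$.*

Let $S$ be a compact connected oriented surface with nonempty boundary. The five *contact monoids* of $S$ are submonoids of its mapping class group $\mathrm{Mod}(S)$. They are denoted Stein, Strong, Weak, OSz and Tight, and consist of the monodromies whose contact structures are, respectively, Stein fillable, strongly fillable, weakly fillable, of nonzero Ozsváth–Szabó invariant, and tight. Etnyre and Van Horn-Morris asked whether any of them is finitely normally generated [12, Question 6.4].

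**Theorem B.** *If $S$ has genus at least $2$, then none of its five contact monoids is generated by finitely many conjugacy classes.*

Burde [8] realized every normalized polynomial with leading coefficient $\pm1$ by a fibered knot. Rudolph [24] realized every Seifert form by a strongly quasipositive link (see also [6]), but his construction does not preserve fiberedness. Misev [20] found infinitely many tight fibered knots with the Seifert form of $T(2,2g+1)$. As he notes, Stallings twists, the usual means of varying a fiber surface, are unavailable on a quasipositive one.

As for Theorem B, it was known that right-handed Dehn twists do not generate the Stein monoid in positive genus [3, 26, 7], and that Tight is not finitely generated [12].

Both theorems rest on a family of open books constructed in §§2–3. Theorem A is proved in §4 and Theorem B in §6. In §5 the knots of Theorem A are shown to have topological slice genus at most $1$, and to include algebraically slice knots of every genus $g\ge2$.

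## §2. Paired braids

Maps are composed from right to left, and $\tau_v$ is the right-handed Dehn twist about $v$. Write $M(S,\varphi)$ for the closed manifold obtained by filling $S\times[0,1]/(x,1)\sim(\varphi(x),0)$. Write $u$ for the coordinate on $[0,1]$ and $\xi(S,\varphi)$ for the supported contact structure. Two standard facts [10] will be used.

**(2.0.1)** If $v$ is nonseparating, then $M(S,\varphi\tau_v)$ is obtained from $M(S,\varphi)$ by surgery on $v\times\{0\}$ with framing $-1$ relative to the page. This is a Legendrian surgery, so it preserves Stein fillability.

**(2.0.2)** Attaching a $1$-handle to $S$ and extending $\varphi$ by the identity adds a standard $S^1\times S^2$ summand.

Fix $g\ge1$ and a large round disk $D\subset\mathbb C$ centered at $0$. Mark the points $p_k=-(k+1)$ and $q_k=k+1$ for $0\le k\le g-1$, and read their subscripts modulo $g$. A diffeomorphism $\beta$ of $D$, equal to the identity near $\partial D$, is *paired* if it is a translation near each marked point and
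$$\beta(p_k)=p_{k+1},\qquad \beta(q_k)=q_{k+1}.$$
The marked points then trace a two-component closed braid $L(\beta)=P\cup Q$ in $M(D,\beta)=S^3$. Each component has a tubular neighborhood $(\mathbb R/g\mathbb Z)\times D^2$ with coordinates $(u,r,\theta)$. Here $(r,\theta)$ are polar coordinates about the marked point, and $u=0$ at $(p_0,0)$, respectively $(q_0,0)$. These neighborhoods give $P$ and $Q$ integer *framings*. Precomposing $\beta$ with twists about small circles around $p_0$ and $q_0$ changes the two framings arbitrarily and leaves the braid unchanged.

Replace each marked point by its circle of directions, and glue the circle at $p_k$ to the circle at $q_k$ by $\theta\mapsto\pi-\theta$. The result is a surface $\Sigma_g$ of genus $g$ with connected boundary. Call the glued circles $c_k$. As smooth coordinates $(\rho,\vartheta)$ across $c_k$, take $(r^2,\theta)$ on the side of $p_k$ and $(-r^2,\pi-\theta)$ on the side of $q_k$. On both sides, $r^2d\theta=\rho\,d\vartheta$. The segment $\eta=[p_0,q_0]$ closes up to a curve $y\subset\Sigma_g$ meeting $c_0$ once.

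A paired $\beta$ induces a diffeomorphism of $\Sigma_g$, also written $\beta$. The manifold $M(\Sigma_g,\beta)$ is obtained from $S^3$ by the same gluing, performed for each $u$ along $P$ and $Q$. This is the *fiber sum* along $P$ and $Q$. It inherits a contact structure from any contact structure on $S^3$ that equals $\ker(C\,du+r^2d\theta)$ on both neighborhoods, for a constant $C>0$ [13, §7.4]. Call such neighborhoods *standard*.

**2.1. Lemma.** *Let $\beta$ and $\beta'$ be paired, with $2g$ and $2g'$ marked points. Suppose that $L(\beta)$ and $L(\beta')$ are transversely isotopic as ordered links in the standard $S^3$, and have the same framings. Then $\xi(\Sigma_g,\beta)$ and $\xi(\Sigma_{g'},\beta')$ are contactomorphic.*

*Proof.* Choose a primitive $\lambda$ of an area form on $D$ that equals $r^2d\theta$ near each marked point and is rotationally symmetric near $\partial D$. Let $\chi(u)$ increase from $0$ to $1$ and be constant near the ends of $[0,1]$. The Thurston–Winkelnkemper formula
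$$\alpha=C\,du+(1-\chi(u))\lambda+\chi(u)\beta^*\lambda$$
defines a form on the mapping torus of $D$. Since $\lambda=\rho\,d\vartheta$ near each $c_k$, it also defines one on the mapping torus of $\Sigma_g$. For large $C$, both forms extend over the binding, in the same way, to supported contact forms. Near $P$ and $Q$ we have $\alpha=C\,du+r^2d\theta$. So $\xi(\Sigma_g,\beta)$ is the fiber sum of $(S^3,\ker\alpha)$ along standard neighborhoods of $P$ and $Q$.

The link $L(\beta)$ in $(S^3,\ker\alpha)$ is the usual transverse closure of the braid. Indeed, two supported forms are joined by adding to each a large multiple of $du$, cut off at the binding, and interpolating linearly [10]. If both are positive on a closed braid, so are all the intermediate forms, and Gray's theorem applies.

Now let $L_s$ be a transverse isotopy from $L(\beta)$ to $L(\beta')$. Rescale the given neighborhoods so that $u\in\mathbb R/\mathbb Z$ and $C=1$. Because the framings agree, they are joined by a smooth family of parametrized neighborhoods of $L_s$ whose normal disks are tangent to the contact planes along $L_s$.

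Pull back the contact form to each neighborhood and divide by its value on $\partial_u$. The result agrees with $du+r^2d\theta$ along the core, and agrees with it everywhere when $s=0,1$. The linear interpolation between the two is contact near the core. Moser's method, with parameter $s$, therefore makes all the neighborhoods standard after shrinking, and does not alter those at $s=0,1$. The fiber sums now form a smooth family of closed contact manifolds, and Gray's theorem finishes the proof. ∎

*Remark.* For components meeting each page once, the compatibility of the fiber sum with the open book is Lemma 2 of Klukas [18].

Orient $c_k$ counterclockwise about $p_k$. Put $d_0=y$. For $k\ge1$, let $d_k\subset\Sigma_g$ be the closed curve given by the upper semicircle from $p_k$ to $q_k$. Choose the sign of the intersection form so that $\tau_v(x)=x+\langle v,x\rangle v$, and orient the $d_k$ so that $\langle c_j,d_k\rangle=\delta_{jk}$. These curves form a symplectic basis of $H_1(\Sigma_g)$.

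A paired $\beta$ permutes the $c_k$ cyclically and preserves the intersection form. Hence
$$\beta c_k=c_{k+1},\qquad \beta d_k=d_{k+1}+\sum_j A_{jk}\,c_{j+1}\tag{2.2}$$
for a symmetric integer matrix $A$. Precomposing $\beta$ with $\tau_v^m$, where $v=\sum v_jc_j$ in homology, adds $mv_jv_k$ to $A_{jk}$. Put
$$A_\beta(t)=\sum_{0\le j,k\le g-1}A_{jk}\,t^{j-k}.$$

## §3. Unlinks and tightness

For $1\le k\le g-1$, let $a_k$ be the right-handed half-twist about the upper semicircle from $p_0$ to $p_k$. Let $b_k$ be the one about the upper semicircle from $q_0$ to $q_k$. Take them to be translations near the marked points. Let $\gamma$ bound a thin neighborhood of $\eta$ in $D$. For $n=(n_0,\dots,n_{g-1})\in\mathbb Z^g$ with $\sum n_k=0$, put
$$w_n=a_{g-1}\cdots a_1\,\bigl(\tau_\gamma^{n_{g-1}}b_{g-1}\bigr)\cdots\bigl(\tau_\gamma^{n_1}b_1\bigr)\,\tau_\gamma^{n_0}.\tag{3.1}$$
Following the marked points through this word shows that $w_n$ is paired.

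When $g=1$, the identity and the twist $\tau_{c_0}$ about a small circle around $p_0$ are paired, and both give the trivial $2$-braid. For $i\in\{0,1\}$, let $\beta_{n,i}$ be $w_n$ precomposed with twists around $p_0$ and $q_0$, chosen so that its framings are those of this model $\tau_{c_0}^{\,i}$.

**3.2. Proposition.** (1) *$\xi(\Sigma_g,\beta_{n,0})$ is the standard structure on $\#^2(S^1\times S^2)$.*

(2) *$(\Sigma_g,\beta_{n,1}\tau_y)$ is an open book for the standard structure on $S^3$.*

*Proof.* The outermost point $q_{g-1}$ is involved in only one letter of (3.1), namely $b_{g-1}$. That letter is a conjugate of the last Artin generator by a braid on the other strings. So deleting the letter and the string is a positive Markov destabilization. Delete $b_{g-1},\dots,b_1$ in this way, and then $a_{g-1},\dots,a_1$ from the other side. What remains is the $2$-braid $\sigma_1^{2\sum n_k}$, which is trivial.

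Positive Markov moves preserve the transverse link [23]. By 2.1, $\xi(\Sigma_g,\beta_{n,i})$ is contactomorphic to $\xi(\Sigma_1,\tau_{c_0}^{\,i})$. This proves (1). By (2.0.1) it also shows that $\xi(\Sigma_g,\beta_{n,1}\tau_y)$ is Stein fillable, and hence tight.

It remains to identify the manifold in (2), and for this we must follow $y$. Draw the closed braid in $M(D,\mathrm{id})$, with the letters occurring at distinct times in $(0,1)$. For each marked point other than $p_0$ and $q_0$, the vertical segment from that point down to $\partial D$ sweeps out an annulus. This annulus closes up across the binding to a disk.

The link is the band sum of a closed $2$-braid on $p_0,q_0$ with the boundaries of these $2g-2$ disks. The bands are half-twisted and follow the upper semicircles. Each disk together with its band is again a disk, and it meets the $2$-braid only in the attaching arc. These disks are disjoint from one another and from $\eta\times\{0\}$.

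Push the link across these disks, and then straighten the $2$-braid. This is an ambient isotopy to the trivial closed $2$-braid, fixed near $\eta\times\{0\}$. Identify $\mathbb R/g\mathbb Z$ with $\mathbb R/\mathbb Z$ by a diffeomorphism equal to the identity near $0$. Since the framings agree, the isotopy can be made to match the parametrized tubular neighborhoods as well, while remaining fixed near $\eta\times\{0\}$.

We obtain a diffeomorphism $M(\Sigma_g,\beta_{n,1})\to M(\Sigma_1,\tau_{c_0})$ that carries $y$ to $y$ and preserves its page framing. Hence $M(\Sigma_g,\beta_{n,1}\tau_y)\cong M(\Sigma_1,\tau_{c_0}\tau_y)$. The latter is $S^3$, with the open book of the trefoil. The standard structure is the only tight one on $S^3$, by Eliashberg's theorem (see [13]). ∎

**3.3. Lemma.** *For $1\le k\le g-1$, the coefficient of $t^k$ in $A_{\beta_{n,i}}(t)$ is $s_k-n_k$, where $s_k$ depends only on $g$ and $k$.*

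*Proof.* Put $\gamma_k=(b_k\cdots b_1)^{-1}(\gamma)$ and $\gamma_0=\gamma$. Then
$$w_n=w_0\,\tau_{\gamma_{g-1}}^{n_{g-1}}\cdots\tau_{\gamma_0}^{n_0}.$$
The marked points enclosed by $\gamma_k$ are $p_0$ and $q_k$, so its class in $H_1(\Sigma_g)$ is $\pm(c_0-c_k)$. The factor $\tau_{\gamma_k}^{n_k}$ therefore adds $n_k(2-t^k-t^{-k})$ to $A_{w_0}(t)$. The twists that adjust the framings have class $\pm c_0$, and they change only the constant term. ∎

## §4. Characterization of the Alexander polynomials

The necessity in Theorem A is a direct consequence of Giroux's correspondence.

**4.1. Lemma.** *The Alexander polynomial of a tight fibered knot has leading coefficient $+1$.*

*Proof.* By [14], the fiber and the disk become isotopic after plumbing positive Hopf bands to each. Such a plumbing replaces a Seifert matrix $V$ by a block triangular matrix with diagonal blocks $V$ and $(-1)$, so it preserves $\det(-V)$. Thus $\det(-V)=1$ for the fiber. The normalized polynomial is $\det(t^{1/2}V-t^{-1/2}V^T)$. Its leading coefficient is $\det V$, which equals $\det(-V)$ because $V$ has even size. ∎

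Let $K_n$ be the binding of $(\Sigma_g,\beta_{n,1}\tau_y)$. By 3.2 it is a tight fibered knot of genus $g$. Its Alexander module is $H=H_1(\Sigma_g)$, with $t$ acting as the monodromy.

**4.2. Proposition.** *The module $H$ is generated by $e=c_1$, and*
$$\Delta_{K_n}(t)=t^g+t^{-g}-2+A_{\beta_{n,1}}(t).$$
*Moreover, $\langle e,t^ke\rangle=0$ for $|k|<g$, and $\langle e,t^ge\rangle=-1$.*

*Proof.* Write $\beta=\beta_{n,1}$. The twist $\tau_y$ sends $c_0$ to $c_0-d_0$ and fixes the other basis vectors. So (2.2) gives, for $0\le k\le g-1$,
$$t^ke=c_{k+1},\qquad t^ge=e-td_0,\qquad td_k=d_{k+1}+\sum_jA_{jk}\,t^je .$$
These relations show that $e$ generates $H$. They also give the stated intersection numbers, since $\langle e,td_0\rangle=\langle\beta c_0,\beta d_0\rangle=1$.

Multiply the last relation by $t^{-k}$ and sum over $k$. The result is $(1-t^{-g})\,td_0=A_\beta(t)e$. As $td_0=(1-t^g)e$, the polynomial $R=t^g+t^{-g}-2+A_\beta(t)$ annihilates $e$.

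The exponents in $A_\beta(t)$ lie strictly between $-g$ and $g$. Hence $\mathbb Z[t^{\pm1}]/(R)$ is free abelian of rank $2g$, and its surjection onto $H$ is an isomorphism. Since $R$ is symmetric, $R=\pm\Delta_{K_n}$. The sign is $+$ by 4.1. ∎

**4.3. Theorem.** *A normalized polynomial is the Alexander polynomial of a tight fibered knot if and only if its leading coefficient is $+1$.*

*Proof.* Necessity is 4.1. Let $\Delta$ be normalized with leading term $t^g$. If $g=0$, take the unknot. Otherwise, by 3.3 and 4.2, we can choose $n_1,\dots,n_{g-1}$ so that $\Delta_{K_n}$ and $\Delta$ have the same coefficients of $t,\dots,t^g$, where $n_0=-(n_1+\dots+n_{g-1})$. Both polynomials are symmetric and take the value $1$ at $t=1$, so they are equal. ∎

*Remark.* Hopf plumbing alone cannot prove 4.3. Melvin and Morton [19] showed that no plumbing of Hopf bands, of whatever signs, has Conway polynomial $1+4mz^2+z^4$. By 4.3, each of these polynomials belongs to a tight fibered knot of genus $2$. For $m=1$ an example is the $(2,1)$-cable of the positive trefoil, studied in [3].

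## §5. Slice genera

Being strongly quasipositive, $K_n$ has smooth slice genus $g$ [25].

**5.1. Proposition.** *The topological slice genus of $K_n$ is at most $1$. If $\Delta_{K_n}(t)=f(t)f(t^{-1})$ with $f\in\mathbb Z[t]$, then $K_n$ is algebraically slice.*

*Proof.* Up to sign and transposition, the Seifert form of a fibered knot is $V(x,x')=\langle x,(1-t)^{-1}x'\rangle$. If $\Delta_{K_n}(t)=f(t)f(t^{-1})$, then $V$ vanishes on $f(t)H$. This subgroup has rank $g$ because $H$ is cyclic, which proves the second assertion.

For the first, we may assume $g\ge2$. Put $m_k=\langle e,t^ke\rangle$, and consider the independent elements $e_j=t^j(1-t)e$ for $0\le j\le2g-3$. Then $V(e_j,e_k)=m_{k-j}-m_{k-j-1}$. By 4.2, this is $0$ when $2-g\le k-j\le g-1$, and it is $-1$ when $k-j=1-g$. In blocks of size $g-1$, the matrix of $V$ on the $e_j$ is therefore
$$V'=\begin{pmatrix}0&X\\ Y&0\end{pmatrix},$$
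where $X$ is strictly upper triangular and $Y$ is lower triangular with diagonal entries $-1$. Hence $\det(tV'-V'^T)=\pm t^{g-1}$.

By a consequence of Freedman's disk theorem [2], if the Seifert form of a genus $g$ surface has a subgroup of rank $2r$ on which this determinant is a unit, then the topological slice genus is at most $g-r$. Here $r=g-1$. ∎

*Remark.* Taking $f(t)=t^g-t+1$ gives an algebraically slice tight fibered knot of each genus $g\ge2$. Taking the Alexander polynomial of $T(2,2g+1)$, which fails the Fox–Milnor condition, gives one with smooth slice genus $g$ and topological slice genus exactly $1$.

## §6. Contact monoids

Each contact monoid is invariant under conjugation [12]. So if $\beta=\varphi_1\cdots\varphi_r$ with all factors in such a monoid, then each $\varphi_i^{-1}\beta$ lies in that monoid too.

For $\varphi\in\mathrm{Mod}(S)$, let $U_\varphi$ be the kernel of $H_1(S;\mathbb Z)\to H_1(M(S,\varphi);\mathbb Q)$. It contains the image of $\varphi-1$. For $x\in U_\varphi$, let $\ell_\varphi(x)\in\mathbb Q$ be the linking number of $x$ with its push-off from the page. Up to isomorphism, $(U_\varphi,\ell_\varphi)$ depends only on the conjugacy class of $\varphi$.

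**6.1. Lemma.** *There is a universal sign $\varepsilon$ with the following property. Suppose that $\xi(S,\beta)$ is the standard structure on $\#^k(S^1\times S^2)$, and that $\beta=\varphi\psi$ with $\varphi,\psi\in\mathrm{Weak}$. Then $U_\varphi\subset U_\beta$, and $\varepsilon\ell_\beta(x)\le\varepsilon\ell_\varphi(x)$ for all $x\in U_\varphi$.*

*Proof.* There is a cobordism $Z$ from $M(S,\varphi)\sqcup M(S,\psi)$ to $M(S,\beta)$ built from Weinstein handles [3, 5]. In Avdek's description [1], the handles are attached inside a neighborhood of one page of each open book. Another page of $M(S,\varphi)$, slightly shrunk, survives as the reference page of $M(S,\beta)$. Thus $Z$ contains a product $S\times[0,1]$ joining these two pages.

Attach $Z$ to weak fillings of $M(S,\varphi)$ and $M(S,\psi)$. The result is a weak filling $W$ of $M(S,\beta)$ [11]. Since this contact manifold is planar, $W$ is diffeomorphic to a blow-up of a Stein filling [22], and hence to a blow-up of $\natural^k(S^1\times D^3)$ [9]. So $H_1(\partial W)\to H_1(W)$ is an isomorphism, and $W$ has no class of positive square.

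A class $x\in U_\varphi$ vanishes rationally in $W$, and therefore in $\partial W$. Thus $x\in U_\beta$. Represent $x$ by a multicurve, and cap off $x\times[0,1]$ with rational $2$-chains in $M(S,\varphi)$ and $M(S,\beta)$. Pushing off normally to $S\times[0,1]$ shows that the square of this cycle is $\varepsilon(\ell_\beta(x)-\ell_\varphi(x))$, where $\varepsilon$ depends only on orientation conventions. This square is at most $0$. ∎

**6.2. Proposition.** *If $S$ has genus at least $2$, then none of Stein, Strong and Weak is generated by finitely many conjugacy classes.*

*Proof.* Take $g=2$ and $\beta=\beta_{n,0}$. Put $N=A_{01}$. By 3.3, $N$ can be any integer.

By 3.2, the cokernel of $\beta-1$ on $H_1(\Sigma_2)$ is $\mathbb Z^2$. By (2.2), the image is spanned by
$$c=c_0-c_1,\qquad d=(1-\beta)d_0,\qquad (N+A_{11})c_0+(A_{00}+N)c_1 .$$
As the image has rank $2$, we get $A_{00}+A_{11}=-2N$ and $U_\beta=\mathbb Zc\oplus\mathbb Zd$. Using (2.2) again,
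$$\langle c,d\rangle=2,\qquad \beta c=-c,\qquad \beta d=-d+2Nc.$$

If $x=(\beta-1)w$, then $x$ bounds the rational chain $w\times[0,1]$. So $\ell_\beta(x)=\pm\langle x,w\rangle$, with a universal sign. For $x=ic+jd$ we may take $w=-\tfrac12(x+jNc)$, which gives $\langle x,w\rangle=Nj^2$. Choosing the sign of $N$ suitably, we have
$$\varepsilon\ell_\beta(ic+jd)=|N|\,j^2,\tag{6.3}$$
with $|N|$ as large as we please.

The surface $S$ is obtained from $\Sigma_2$ by attaching $1$-handles. Extend $\beta$ by the identity. By (2.0.2), it supports the standard structure on a connected sum of copies of $S^1\times S^2$, so it lies in all three monoids. Neither $U_\beta$ nor $\ell_\beta$ changes.

Suppose that one of the three monoids is generated by finitely many conjugacy classes. Then there is a constant $B$ such that, for every $\varphi$ in these classes, $U_\varphi$ has a basis on which $|\ell_\varphi|\le B$. Take $|N|>B$, and write $\beta=\varphi_1\cdots\varphi_r$ with factors from these classes.

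By 6.1 and (6.3), each such basis vector of each $U_{\varphi_s}$ has the form $ic+jd$ with $|N|j^2\le B$. Thus $j=0$. So every $\varphi_s-1$ has image in $\mathbb Zc$, and the same follows for $\beta-1$. But the image of $\beta-1$ contains $d$, a contradiction. ∎

The other two monoids require only the known classification in genus one. In $\mathrm{Mod}(\Sigma_1)$, write $c=c_0$ and let $h=(\tau_c\tau_y)^3$, which is central. By Murasugi [21], every element is conjugate to some $h^kw$, where $w$ is

1. a product of copies of $\tau_c$ and $\tau_y^{-1}$ in which both occur, or
2. $\tau_y^m$ with $m\in\mathbb Z$, or
3. $\tau_c^m\tau_y$ with $m\in\{1,2,3\}$.

By Baldwin [4] and Honda–Kazez–Matić [17], the monoids OSz and Tight of $\Sigma_1$ coincide. They contain $h^kw$ exactly when $k\ge1$, or when $k=0$ and $w$ is of type (3) or of type (2) with $m\ge0$.

**6.4. Proposition.** *If $S$ has genus at least $1$, then neither OSz nor Tight is generated by finitely many conjugacy classes.*

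*Proof.* Obtain $S$ from $\Sigma_1$ by attaching $1$-handles, so that $\mathrm{Mod}(\Sigma_1)\subset\mathrm{Mod}(S)$. For $N>6$, the class $\psi=h\tau_y^{-N}$ lies in both monoids, by the classification and (2.0.2). Let $\psi=\varphi_1\cdots\varphi_r$ be any factorization into tight classes of $\mathrm{Mod}(S)$.

Tight classes are right-veering [16]. So if a product of tight classes fixes an arc up to isotopy relative to its endpoints, then each factor fixes that arc. Applying this to the cocores of the handles shows that each $\varphi_s$ lies in $\mathrm{Mod}(\Sigma_1)$. It is tight there by (2.0.2).

The exponent sum of $\psi$ is $6-N<0$, so some factor $\varphi$ has negative exponent sum. By the classification, $\varphi$ is conjugate to $h^kw$ with $k\ge1$ and $w$ of type (1) or (2). Now $h\varphi^{-1}=(\varphi^{-1}\psi)\tau_y^N$ is tight, and it is conjugate to $h^{1-k}w^{-1}$. The inverse of a word of type (1) is conjugate to another word of type (1). So the classification forces $\varphi=h\tau_v^{-m}$, with $v$ nonseparating and $m\ge0$.

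Then $\tau_v^m=(\varphi^{-1}\psi)\tau_y^N$, so $\tau_y^N$ fixes an essential arc disjoint from $v$. Hence $v=y$. Since $\varphi^{-1}\psi=\tau_y^{m-N}$ is tight, $m\ge N$.

The image of $\varphi^2-1$ on $H_1(S)$ is generated by $2m$ times a primitive class. So $m$ is determined by the conjugacy class of $\varphi$ in $\mathrm{Mod}(S)$. As $N$ is arbitrary, finitely many conjugacy classes cannot suffice. ∎

Propositions 6.2 and 6.4 together prove Theorem B.

*Remark.* Some hypothesis on the genus is needed. For planar $S$, the three fillable monoids are generated by right-handed Dehn twists [27, 22], which fall into finitely many conjugacy classes. The cases not decided here are the fillable monoids in genus $1$, and OSz and Tight in genus $0$.
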